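# An exponentially convergent hybrid method for Ruelle-Pollicott resonances of analytic Anosov maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a method that computes the Ruelle-Pollicott resonances of any real-analytic Anosov diffeomorphism of a torus. It applies an explicit filter to the correlations of Fourier modes and combines several time steps of the resulting matrix. We prove that it converges exponentially, has no spurious resonances outside a shrinking disc, and costs a polynomial in the number of digits required. The leading eigenvalues of the filtered matrix also converge exponentially, and for simple resonances they amplify errors in the data only by logarithmic factors. No cone condition or closeness to a linear map is assumed.

## 1. Introduction

Ruelle-Pollicott (RP) resonances are the complex rates at which correlations decay in a chaotic map. They are eigenvalues of the Perron-Frobenius (PF) operator, but only on spaces of distributions adapted to the stable and unstable directions. These directions are not known in advance and are usually not smooth. A calculation in a fixed basis must therefore find the resonances without access to the space in which they are eigenvalues.

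One family of methods diagonalizes a truncated PF operator [2]. For analytic expanding maps this converges exponentially [3, 4], and certified enclosures have been computed [5]. For Anosov maps, the corresponding theory needs a weighted Fourier space on which the operator is trace class. Such spaces are known on the two-torus for small perturbations of linear maps [6] and for maps with strongly expanding constant cone fields [7]. For general Anosov maps, smooth truncations [8] and mollified Fourier schemes [9] are known to converge, but to our knowledge no exponential rate has been proved.

A second family uses many time steps. Linear predictors fit exponentials to a correlation signal [10, 11]. Cycle expansions build the dynamical determinant from periodic orbits [12, 13], and Jézéquel's bound [14] guarantees their fast convergence for all analytic Anosov maps. In dimension $d$, however, that guarantee calls for $\exp(Cb^{d/(d+1)})$ orbits to obtain $b$ digits. Horvat and Veble [1] combined many observables with many time steps in a least-squares propagator. They tested it on the perturbed cat map but gave no convergence proof.

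Here we construct a hybrid method and prove the following for every analytic Anosov diffeomorphism of $\mathbb T^d$.

- With $O(N)$ Fourier modes per axis, each resonance is found with error $O(e^{-cN})$, and the whole computed spectrum converges to the resonance spectrum (Theorem 1).
- Obtaining $b$ digits takes $O(b^d)$ evaluations of the map and polynomially many operations. For weighted operators this number of evaluations cannot be reduced in the worst case (Proposition 2).
- Data known to accuracy $\epsilon$ give a simple resonance to accuracy $\epsilon\ln^s(1/\epsilon)$ (Theorem 2).

The filter is a variant of those used against the Gibbs phenomenon [15, 16]. Localizing a smoothed trace near periodic orbits is familiar from weak-noise expansions [17]. The new step is that such a filter reproduces the periodic orbit sums with an exponentially small error, which is controlled for all periods at once.

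Section 2 collects the results we quote, and Section 3 shows where the earlier approaches lose accuracy. Section 4 derives the method and Section 5 proves its properties. The work is analytical and reports no numerical experiments.

## 2. Preliminaries

Let $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$, let $\mu$ be normalized Lebesgue measure on any torus, and let $|\cdot|$ be the maximum norm. Let $f$ be a real-analytic Anosov diffeomorphism of $\mathbb T^d$, not necessarily volume preserving, and let $w:\mathbb T^d\to\mathbb R$ be analytic. We study
$$Lu=w\cdot(u\circ f).$$
For $w=1$ this is the transpose of the PF operator of $f$ and has the same resonances. Its Fourier matrix consists of the correlations
$$T_{kl}=\int e^{-ik\cdot x}\,w(x)\,e^{il\cdot f(x)}\,d\mu(x),\qquad k,l\in\mathbb Z^d. \tag{1}$$
Constants denoted by $C$ do not depend on the cutoff $N$ or the time $t$, and may change from line to line.

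The series $\sum_{t\ge0}\zeta^{-t-1}L^t$, viewed as a map from smooth functions to distributions, continues meromorphically to $\zeta\ne0$ [18]. Its poles are the RP resonances $\nu$, and the rank of the residue is the multiplicity. We use four known facts.

**(F1)** Define
$$\tau_t=\sum_{f^t(p)=p}\frac{\prod_{j=0}^{t-1}w(f^j(p))}{|\det(1-(f^t)'(p))|},\qquad D(z)=\exp\Big(-\sum_{t\ge1}\frac{\tau_tz^t}{t}\Big).$$
The function $D$ is entire, and its zeros are the numbers $1/\nu$, with multiplicity [19].

**(F2)** By [14, Theorems 3 and 4], for $0<u\le1$ and $z\in\mathbb C$,
$$\#\{\nu:|\nu|\ge u\}\le C(1+\ln(1/u))^d,\qquad |D(z)|\le C\exp\big(C\ln^{d+1}(1+|z|)\big).$$
Hadamard's theorem then gives $D(z)=\prod_\nu(1-z\nu)$. Cauchy's estimate on the circle $\ln|z|=\theta j^{1/d}$, with $\theta$ small, bounds the Taylor coefficients $b_j$ of $D$:
$$|b_j|\le C\exp(-c_1j^{1+1/d}),\qquad c_1>0. \tag{2}$$

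**(F3)** The map $f$ is expansive. For small $\delta$, every $t$-periodic $\delta$-pseudo-orbit lies within $C\delta$ of a $t$-periodic orbit [20, Section 6.4].

**(F4)** Faure, Roy and Sjöstrand [8, Lemma 2 and Theorem 1] construct invertible pseudodifferential operators $G\in\Psi^{\mathfrak m}_{3/4}$ of bounded variable order $\mathfrak m(x,\xi)$. For a suitable choice, conjugation by $G$ turns $u\mapsto u\circ f$ into the sum of a compact operator on $L^2$ and an operator of arbitrarily small norm. In their calculus [8, Appendix A], a commutator has order $1/2$ less than the product. Operators of order zero are bounded in terms of finitely many symbol seminorms, and operators of negative order are compact.

In particular $GwG^{-1}-w$ is compact. So for every $\varrho>0$ we can arrange
$$GLG^{-1}=R+\mathcal K,\qquad \|R\|\le\varrho/3,\qquad \mathcal K\text{ compact}. \tag{3}$$
The eigenvalues of (3) of modulus greater than $\varrho/3$ are the resonances, with their multiplicities. For some $s_0$ there are continuous inclusions $H^{s_0}\subset G^{-1}L^2\subset H^{-s_0}$ between Sobolev spaces.

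## 3. Discussion of the least-squares and direct diagonalization approaches

Let $T^{(t)}$ be the correlation matrix at time $t$. For observables of zero mean, the propagator of [1] is
$$Y=\Big(\sum_{t<n}\omega_tT^{(t+1)}T^{(t)\dagger}\Big)\Big(\sum_{t<n}\omega_tT^{(t)}T^{(t)\dagger}\Big)^{-1},\qquad \omega_t^{-1}=\operatorname{Tr}T^{(t)\dagger}T^{(t)}.$$
It can be biased even with exact data. Take one observable with $T^{(t)}=\nu_1^t+a\nu_2^t$, where $0<\nu_2<\nu_1$ and $a>0$. Then
$$Y=\frac1n\sum_{t<n}\frac{T^{(t+1)}}{T^{(t)}}=\nu_1-\frac1n\sum_{t<n}\frac{a(\nu_1-\nu_2)\nu_2^t}{\nu_1^t+a\nu_2^t},$$
so the error is of exact order $1/n$.

Direct diagonalization suffers from its sharp cutoff. Take $w=1$ and
$$f(x,y)=\big(x+y+\phi(x),\;y+\phi(x)\big),\qquad \phi(x)=x-\sin x+\pi. \tag{4}$$
This is the perturbed cat map of [1] at $K=1$, with the kick shifted by half a period.

The map (4) is Anosov. Its Jacobian is
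$$\begin{pmatrix}1+a&1\\a&1\end{pmatrix},\qquad a=1-\cos x\ge0.$$
This matrix dominates the identity entrywise and is strictly positive unless $x=0$. Orbits satisfy $x_{t+1}-2x_t+x_{t-1}=\phi(x_t)$, and $\phi(0)=\pi$, so three consecutive $x_t$ cannot all vanish. Hence $(f^3)'$ is everywhere strictly positive with determinant one, and the cone criterion [21] applies.

The diagonal elements of (1) are Bessel functions:
$$T_{kk}=\delta_{k_1,0}\,(-1)^{k_2}J_{k_2}(k_2).$$
Since $J_N(N)$ is asymptotic to a positive multiple of $N^{-1/3}$ [22, Section 8.2], two conclusions follow.

First, the diagonal is not absolutely summable, and rescaling the basis vectors does not change it. So $L$ is not trace class on any Hilbert space with the Fourier modes as an orthogonal basis. The approach of [6, 7] cannot cover this map.

Second, the traces of the truncations to $|k|\le N-1$ and $|k|\le N$ differ by $2J_N(N)$ in modulus. Suppose both spectra could be paired with the resonances to within $N^{-3}$, after padding all lists with zeros. The matrices have $O(N^2)$ eigenvalues, so their traces would differ by $O(1/N)$. For large $N$ this is false. Thus the spectrum of the plain truncation does not converge faster than a power of $N$.

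## 4. The filtered hybrid method of detecting Ruelle-Pollicott resonances

Fix an even smooth function $\sigma:\mathbb R\to[0,1]$ that equals $1$ on $[-2,2]$ and vanishes outside $(-3,3)$. Define the filter
$$\chi_N(\xi)=4^{-N}\sum_{j=-N}^{N}\binom{2N}{N+j}\,\sigma\Big(\frac{\xi-j}{N}\Big). \tag{5}$$
It takes values in $[0,1]$, equals $1$ for $|\xi|\le N$ and vanishes for $|\xi|\ge4N$. Its $j$th derivative is $O(N^{-j})$. Its kernel factorizes:
$$K_N(y)=\sum_k\chi_N(k)e^{iky}=\cos^{2N}(y/2)\,V_N(y),\qquad V_N(y)=\sum_k\sigma(k/N)e^{iky}.$$
We have $|V_N|\le6N$. By Poisson summation, $\int|V_N|\,d\mu\le\kappa$ for a constant $\kappa\ge1$ independent of $N$. Also
$$|K_N(y)|\le e^{-N\delta^2/4}|V_N(y)|\qquad\text{for }\delta\le|y|\le\pi. \tag{6}$$
For vector arguments, $\chi_N$, $K_N$ and $V_N$ denote products over the coordinates.

Let
$$M=\big(\chi_N(k)T_{kl}\big)_{|k|,|l|<4N}.$$
This matrix has size $r=(8N-1)^d$. The method has three steps.

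1. Compute a matrix $\tilde M$ whose entries differ from those of $M$ by at most $\epsilon$.
2. Compute $S_t=\operatorname{Tr}\tilde M^t$ for $1\le t\le n$, where $n=\lceil N^{d/(d+1)}\rceil$.
3. Put $a_0=1$ and $a_j=-j^{-1}\sum_{t=1}^jS_ta_{j-t}$. Return the $n$ roots of $\sum_{j=0}^na_j\zeta^{n-j}$.

The $a_j$ are the first Taylor coefficients of $\det(1-z\tilde M)$. The method therefore imitates a cycle expansion, with $S_t$ in place of $\tau_t$. We now show that this replacement is exponentially accurate. The first step is that $K_N$ acts like a delta function on functions that are analytic only near the origin.

**Lemma 1.** *Let $0<\delta\le1/4$ and $c_0=\delta^2\ln2/(4\ln(1/\delta))$. If $g$ is holomorphic with $|g|\le1$ on $\{y\in\mathbb C^{d_1}:|y|<4\delta\}$, then*
$$\Big|\int_{[-\delta,\delta]^{d_1}}K_N\,g\,d\mu-g(0)\Big|\le6d_1\kappa^{d_1}e^{-c_0N}.$$

*Proof.* First let $d_1=1$. Since $|\arcsin v|\le\pi|v|/2$ on the unit disc, $g(\arcsin v)$ is holomorphic and bounded by $1$ for $|v|\le2\delta$. Its $j$th Taylor coefficient is at most $(2\delta)^{-j}$. Let $g_q$ be its Taylor polynomial of degree
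$$q=\Big\lfloor \frac{N\delta^2}{4\ln(1/\delta)}\Big\rfloor\le N.$$
Then $|g(y)-g_q(\sin y)|\le2^{-q}$ on $[-\delta,\delta]$, and $|g_q(\sin y)|\le2(2\delta)^{-q}$ on the whole circle.

The function $g_q(\sin y)$ is a trigonometric polynomial of degree at most $N$. Its integral against $K_N$ over the circle is therefore exactly $g(0)$. By (6), the error is at most
$$\kappa2^{-q}+2\kappa(2\delta)^{-q}e^{-N\delta^2/4}\le3\kappa2^{-q}\le6\kappa e^{-c_0N}.$$
For general $d_1$, replace integration by evaluation at zero in one variable at a time. Each replacement costs at most $6\kappa^{d_1}e^{-c_0N}$. ∎

Next, for $x=(x_1,\dots,x_t)\in\mathbb T^{dt}$ with $x_{t+1}=x_1$, put
$$\Phi(x)=\big(f(x_j)-x_{j+1}\big)_{j=1}^t.$$
The zeros of $\Phi$ are the orbits $\mathbf p=(p,f(p),\dots,f^{t-1}(p))$ with $f^t(p)=p$. The following analytic form of shadowing holds uniformly in $t$.

**Lemma 2.** *There are $B\ge1$, $\eta>0$ and $0<\delta\le1/4$, independent of $t$, such that $f$ and $w$ are holomorphic near the strip $|\operatorname{Im}x|\le\eta$ and the following hold.*

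*(a) For each zero $\mathbf p$ there is a holomorphic map $\psi_{\mathbf p}$ on $\{|y|<4\delta\}\subset\mathbb C^{dt}$, real for real $y$, with*
$$\Phi(\mathbf p+\psi_{\mathbf p}(y))=y,\qquad\psi_{\mathbf p}(0)=0,\qquad|\psi_{\mathbf p}|\le\eta,\qquad\|\psi_{\mathbf p}'\|\le2B.$$

*(b) The set $\Phi^{-1}([-\delta,\delta]^{dt})$ is the disjoint union of the sets $\mathbf p+\psi_{\mathbf p}([-\delta,\delta]^{dt})$. There are at most $(\pi/\eta)^{dt}$ of them.*

*Proof.* The equation $\Phi'(\mathbf p)u=y$ reads $f'(p_j)u_j-u_{j+1}=y_j$. Split $y_j=y_j^s+y_j^u$ into stable and unstable parts at $p_{j+1}$. A periodic solution is
$$u_j=\sum_{i\ge0}(f^{-i-1})'\,y^u_{j+i}-\sum_{i\ge0}(f^{i})'\,y^s_{j-1-i}.$$
Both series converge geometrically. Hence $\|\Phi'(\mathbf p)^{-1}\|\le B$ in the maximum norm, with $B$ independent of $t$ and $\mathbf p$.

Choose $\eta$ so small that $\|\Phi'(\mathbf p+u)-\Phi'(\mathbf p)\|\le1/(2B)$ for complex $|u|\le\eta$. This is a condition on $f$ alone, because each block of $\Phi'$ depends on at most one $x_j$. We also require that $2\eta$ be below the expansivity constant, and that $|\Phi(\mathbf p+u)|<\pi$ on this ball, with $\Phi$ lifted to vanish at $\mathbf p$.

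If $|y|<4\delta\le\eta/(2B)$, the map
$$u\mapsto u-\Phi'(\mathbf p)^{-1}\big(\Phi(\mathbf p+u)-y\big)$$
contracts the ball $|u|\le\eta$ into itself by a factor $1/2$. Its unique fixed point $\psi_{\mathbf p}(y)$ is a uniform limit of holomorphic iterates. Its derivative is $\Phi'(\mathbf p+\psi_{\mathbf p})^{-1}$, of norm at most $2B$. This proves (a).

For small $\delta$, (F3) places every $x$ with $|\Phi(x)|\le\delta$ within $\eta$ of some $\mathbf p$. By uniqueness, $x=\mathbf p+\psi_{\mathbf p}(\Phi(x))$. Expansivity makes the cubes of half-side $\eta$ about distinct zeros disjoint, and comparing volumes bounds their number. ∎

From now on, $\delta$ is as in Lemma 2 and $c_0$ as in Lemma 1. They depend only on $f$ and on the width of the strip in which $w$ is analytic. Let $W$ bound $|w|$ on $|\operatorname{Im}x|\le\eta$.

**Proposition 1.** *There is $A\ge1$ such that, for all $t,N\ge1$,*
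$$|\tau_t|\le A^t,\qquad |\operatorname{Tr}M^t-\tau_t|\le A^te^{-c_0N}. \tag{7}$$

*Proof.* Inserting (1) in the trace and summing over the Fourier indices gives
$$\operatorname{Tr}M^t=\int_{\mathbb T^{dt}}K_N(\Phi(x))\prod_{j=1}^tw(x_j)\,d\mu(x).$$

On the region $|\Phi(x)|>\delta$, (6) gives $|K_N(\Phi)|\le e^{-N\delta^2/4}|V_N(\Phi)|$. Bound the factor $V_N(f(x_t)-x_1)$ by $(6N)^d$, and integrate over $x_t,\dots,x_2$ in turn. This region contributes at most
$$W^t\kappa^{d(t-1)}(6N)^de^{-N\delta^2/4}\le C(W\kappa^d)^te^{-c_0N},$$
since $c_0\le\delta^2/8$.

On the remaining region use $y=\Phi(x)$ as the variable. By Lemma 2 the contribution is
$$\sum_{\mathbf p}\int_{[-\delta,\delta]^{dt}}K_N\,g_{\mathbf p}\,d\mu,\qquad g_{\mathbf p}(y)=\pm\det\psi_{\mathbf p}'(y)\prod_{j=1}^tw\big(p_j+\psi_{\mathbf p}(y)_j\big).$$
The sign is the constant one that makes the Jacobian positive for real $y$. Each $g_{\mathbf p}$ is holomorphic and bounded by $((2B)^dW)^t$ for $|y|<4\delta$.

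Block elimination gives $|\det\Phi'(\mathbf p)|=|\det(1-(f^t)'(p))|$, so $\sum_{\mathbf p}g_{\mathbf p}(0)=\tau_t$. Lemma 1 with $d_1=dt$ now bounds the difference from $\tau_t$ by
$$(\pi/\eta)^{dt}\,\big((2B)^dW\big)^t\,6dt\,\kappa^{dt}\,e^{-c_0N}.$$
Both inequalities in (7) follow for large enough $A$. ∎

It remains to count the work. On the strip $|\operatorname{Im}x|\le\eta$, the integrands in (1) with $|k|,|l|<4N$ are bounded by $We^{C_1N}$. Their Fourier coefficients at frequency $j$ are therefore at most $We^{C_1N-\eta\sum_i|j_i|}$. The trapezoidal rule with $Q$ points per axis has error at most $CWe^{C_1N-\eta Q}$. Choosing $Q=\lceil(C_1+1)N/\eta\rceil$ gives
$$\epsilon\le Ce^{-N}\quad\text{from } O(N^d)\text{ evaluations of } f \text{ and } w. \tag{8}$$

The polynomial in step 3 is obtained in $O(nN^{3d})$ arithmetic operations. Rounding errors grow by at most a factor $(Cr)^{O(n)}=e^{o(N)}$, so a working precision of $O(N)$ digits suffices. The roots can be found to this precision in polynomial time [23].

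## 5. Results of the filtered hybrid method

We first treat the complete output of the method.

**Theorem 1.** *Fix $\beta>0$ and suppose $\epsilon\le e^{-\beta N}$. There are $c,\gamma_0>0$ such that the following hold for all large $N$.*

*(a) List the resonances and the $n$ computed roots with multiplicity, and pad both lists with infinitely many zeros. The lists can be paired so that paired numbers differ by at most $\exp(-\gamma_0N^{1/(d+1)})$.*

*(b) For each fixed resonance $\nu$, of multiplicity $m$, exactly $m$ computed roots lie within $C_\nu e^{-cN/m}$ of $\nu$.*

*Proof.* We have $\|\tilde M-M\|\le r\epsilon\le1$ for large $N$, and $\|M\|\le\|L\|_{L^2}$. Hence
$$|\operatorname{Tr}\tilde M^t-\operatorname{Tr}M^t|\le t\,r^2\epsilon\,(1+\|L\|_{L^2})^{t-1}.$$
Put $c_2=\min(c_0,\beta/2)$. After enlarging $A$, (7) gives $|\operatorname{Tr}\tilde M^t-\tau_t|\le2A^te^{-c_2N}$ for every $t$. On the disc $|z|\le1/(2A)$ it follows that
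$$\det(1-z\tilde M)=D(z)\exp\Big(-\sum_{t\ge1}\frac{z^t}{t}(\operatorname{Tr}\tilde M^t-\tau_t)\Big)=D(z)+O(e^{-c_2N}).$$
Cauchy's estimate yields $|a_j-b_j|\le C(2A)^je^{-c_2N}$.

Let $D_n(z)=\sum_{j\le n}a_jz^j$, and let $\ell=\gamma N^{1/(d+1)}$ with $0<\gamma\le\min(c_1,c_2)/4$. Then $n\ell\le2\gamma N$, and $j^{1/d}\ge N^{1/(d+1)}$ for $j>n$. Using (2) for the tail, we find for $|z|\le e^\ell$ and large $N$
$$|D_n(z)-D(z)|\le C(2A)^ne^{-(c_2-2\gamma)N}+Ce^{-(c_1-\gamma)N}\le e^{-cN}, \tag{9}$$
where $c=\min(c_1,c_2)/3$. Here we used $n=o(N)$.

Let $U$ be the union of the open discs of radius $e^{-\ell}$ about $0$ and about all resonances. For $\zeta\notin U$ we bound $D(1/\zeta)=\prod_\nu(1-\nu/\zeta)$ from below.

By (F2), at most $C\ell^d$ resonances satisfy $|\nu|\ge|\zeta|/2$. Each of their factors has modulus $|\zeta-\nu|/|\zeta|\ge e^{-\ell}/C$. For the others we use $|1-v|\ge e^{-2|v|}$, valid for $|v|\le1/2$, together with
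$$\sum_{|\nu|<|\zeta|/2}|\nu/\zeta|\le\sum_{i\ge1}2^{-i}\,\#\{\nu:|\nu|\ge2^{-i-1}e^{-\ell}\}\le C\ell^d.$$
Therefore
$$|D(1/\zeta)|\ge e^{-C\ell^{d+1}}=e^{-C\gamma^{d+1}N},$$
with $C$ independent of $\gamma$ once $\ell\ge1$.

Fix $\gamma$ so that $C\gamma^{d+1}<c$. By (9), $|D_n(1/\zeta)-D(1/\zeta)|<|D(1/\zeta)|$ outside $U$. Thus all computed roots lie in $U$. By Rouché's theorem, each component of $U$ that does not contain $0$ holds equally many roots and resonances. By (F2), every component has diameter at most $C\ell^de^{-\ell}$. This proves (a) with $\gamma_0=\gamma/2$.

Near a fixed $\nu$ we have $|D(1/\zeta)|\ge|\zeta-\nu|^m/C$. Rouché's theorem and (9) on the circle of radius $C_\nu e^{-cN/m}$ prove (b). ∎

Part (a) excludes the expanding ring of spurious roots found for linear predictors in [1]. For the map (4), it gives accuracy $\exp(-\gamma_0N^{1/3})$ over the whole spectrum, whereas Section 3 showed that the plain truncation cannot maintain accuracy $N^{-3}$.

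Part (b) and (8) show that $b$ digits of a fixed resonance require $N=O(b)$. The cost is $O(b^d)$ evaluations of $f$ and $w$, $O(b^{3d+1})$ operations on $O(b)$-digit numbers, and one polynomial root-finding problem. If $f$ and $w$ can be evaluated in polynomial time, so can each resonance.

When only the leading resonances are wanted, one can diagonalize $\tilde M$ itself. For this variant we obtain a nearly linear dependence on the noise.

**Theorem 2.** *Let $0<\rho_0\le1$ differ from the modulus of every resonance. There are $s$, $C$ and $N_0$ such that the following holds for $N\ge N_0$ and $\epsilon\le N^{-s}$. The eigenvalues of $\tilde M$ in $|\zeta|>\rho_0$ correspond one-to-one, with multiplicity, to the resonances there. If $\tilde\nu_1,\dots,\tilde\nu_m$ correspond to a resonance $\nu$ of multiplicity $m$, then*
$$\Big|\frac1m\sum_i\tilde\nu_i-\nu\Big|+\max_i|\tilde\nu_i-\nu|^m\le C\big(e^{-c_0N/2}+N^s\epsilon\big). \tag{10}$$

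*Proof.* Choose $\varrho<\rho_0$, different from the modulus of every resonance, so small that
$$\theta:=\frac{\ln(\rho_0/\varrho)}{\ln(2A/\varrho)}\ge\frac34.$$
Surround the finitely many resonances with $|\nu|>\varrho$ by small open discs $U_\nu$. Their closures should be disjoint and should avoid the circles $|\zeta|=\varrho$ and $|\zeta|=\rho_0$. Put $\Omega=\{|\zeta|\ge\varrho\}\setminus\bigcup_\nu U_\nu$.

*Step 1: a polynomial resolvent bound.* This step follows the treatment of smooth truncations in [8]. Take $G$ as in (3). Let $\hat\chi_N$ be the Fourier multiplier with symbol $\chi_N$, and put $X_N=G\hat\chi_NG^{-1}$.

The symbols $N^{1/2}(\chi_N-1)$ vanish for $|\xi|\le N$. Their derivatives of order $j\ge1$ are $O(N^{1/2-j})$ and vanish for $|\xi|\ge4N$. They therefore form a bounded family of symbols of order $1/2$. By (F4),
$$\|X_N-\hat\chi_N\|=\big\|[G,\hat\chi_N-1]\,G^{-1}\big\|\le CN^{-1/2}.$$
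Hence $\|X_N\|\le3/2$ for large $N$, and both $X_N$ and $X_N^\dagger$ tend strongly to the identity.

For $|\zeta|\ge\varrho$ put $Y_N=(\zeta-X_NR)^{-1}$. By the Neumann series, $\|Y_N\|\le2/\varrho$, and $Y_N$ and $Y_N^\dagger$ converge strongly, uniformly in $\zeta$. Since $\mathcal K$ is compact,
$$Z_N:=Y_NX_N\mathcal K\;\longrightarrow\;Z:=(\zeta-R)^{-1}\mathcal K$$
in norm, uniformly in $\zeta$. The operator $1-Z$ has a uniformly bounded inverse on $\Omega$. For large $N$ the resolvent
$$\big(\zeta-X_N(R+\mathcal K)\big)^{-1}=Y_N+(1-Z_N)^{-1}Z_NY_N$$
therefore exists and is uniformly bounded on $\Omega$.

The first term on the right is holomorphic in each $U_\nu$. The second converges in norm, because $Z$ is compact and $Y_N^\dagger$ converges strongly. So the spectral projectors associated with $U_\nu$ converge in norm, and their ranks are eventually equal to the multiplicity of $\nu$.

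Let $\mathcal V$ be the span of the modes $|k|<4N$. The operator $X_N(R+\mathcal K)=G\hat\chi_NLG^{-1}$ has range in $G\mathcal V$, and on that space it is similar to $M$. On $\mathcal V$, the norms $\|Gu\|$ and $\|u\|$ agree up to factors $CN^{s_0}$. Thus $M$ has the correct number of eigenvalues in each $U_\nu$, and
$$\|(\zeta-M)^{-1}\|\le CN^{2s_0}\qquad(\zeta\in\Omega). \tag{11}$$
Repeating the argument with smaller discs shows that these eigenvalues stay a fixed distance from $\partial U_\nu$.

*Step 2: the exponential rate.* Define
$$h(\zeta)=\operatorname{Tr}(\zeta-M)^{-1}-\frac r\zeta-\frac{d}{d\zeta}\ln D(1/\zeta).$$
For $|\zeta|\ge2A$ this equals $\sum_{t\ge1}\zeta^{-t-1}(\operatorname{Tr}M^t-\tau_t)$, so $|h|\le e^{-c_0N}$ there by (7). On $|\zeta|=\varrho$, (11) gives $|h|\le CN^{2s_0+d}$.

In $|\zeta|>\varrho$, the function $h$ has at most simple poles, located at eigenvalues of $M$ and at resonances. Let $\Theta(\zeta)=\prod(1-\lambda/\zeta)$, where $\lambda$ runs over all eigenvalues and resonances in that region. By Step 1 the number of factors is bounded. Also $|\Theta|\le C$ for $|\zeta|\ge\varrho$, and $|\Theta|\ge1/C$ on each $\partial U_\nu$.

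The product $\Theta h$ is holomorphic for $|\zeta|\ge\varrho$, including at infinity. Hadamard's three circles theorem and the maximum principle give
$$|\Theta h|\le CN^{2s_0+d}e^{-\theta c_0N}\qquad(|\zeta|\ge\rho_0).$$
Hence $|h|\le Ce^{-c_0N/2}$ on $\partial U_\nu$ whenever $|\nu|>\rho_0$.

*Step 3: noise.* Put $s=4s_0+2d+1$ and $E=\tilde M-M$, so that $\|E\|\le r\epsilon$. For $\epsilon\le N^{-s}$ and large $N$, the bound (11) persists, with a doubled constant, for all $M+vE$ with $0\le v\le1$. The eigenvalue counts are therefore unchanged.

Let $\tilde h$ be $h$ with $\tilde M$ in place of $M$. On $\Omega$,
$$|\tilde h-h|=\big|\operatorname{Tr}\,(\zeta-\tilde M)^{-1}E\,(\zeta-M)^{-1}\big|\le CN^s\epsilon.$$
For $1\le j\le m$, the residue theorem now gives
$$\sum_{i=1}^m(\tilde\nu_i-\nu)^j=\frac1{2\pi i}\oint_{\partial U_\nu}(\zeta-\nu)^j\,\tilde h(\zeta)\,d\zeta=O\big(e^{-c_0N/2}+N^s\epsilon\big).$$
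The case $j=1$ bounds the mean. By Newton's identities, all lower coefficients of the monic polynomial with roots $\tilde\nu_i-\nu$ obey the same bound. Evaluating that polynomial at a root bounds $|\tilde\nu_i-\nu|^m$, which proves (10). ∎

For data of accuracy $\epsilon$, choose $N=\lceil2c_0^{-1}\ln(1/\epsilon)\rceil$. A simple resonance is then recovered with error $O(\epsilon\ln^s(1/\epsilon))$.

The same theorem covers Monte Carlo data. Suppose (1) is estimated from $P$ independent uniform points, and take $N=\lceil c_0^{-1}\ln P\rceil$. Hoeffding's inequality gives $\epsilon\le C(\ln P/P)^{1/2}$ with probability at least $1-1/P$. The error of a simple resonance is then $O(P^{-1/2}\ln^{s+1/2}P)$.

With the regular grid (8), $P$ evaluations give error $O(\exp(-cP^{1/d}))$. The exponent $1/d$ is the best that can be guaranteed for weighted operators.

**Proposition 2.** *Let $f$ preserve $\mu$, and let $\Lambda(w)$ be the largest modulus of a resonance. Consider any deterministic algorithm that knows $f$ and evaluates $w$ at $P\ge1$ adaptively chosen points of $\mathbb T^d$. For some weight with $|w-1|\le1$ on $|\operatorname{Im}x|\le\eta$, its error in $\Lambda(w)$ is at least $\exp(-CP^{1/d})$.*

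*Proof.* Run the algorithm on $w=1$, for which $\Lambda=1$, and record its points. Put $q=\lceil P^{1/d}\rceil$. Since $(q+1)^d>P$, some trigonometric polynomial $g$ with frequencies in $\{0,\dots,q\}^d$ vanishes at these points and satisfies $\int|g|^2d\mu=1$.

The Fourier coefficients of $|g|^2$ have modulus at most $1$. Its holomorphic extension is therefore bounded on the strip by $H=(2q+1)^de^{dq\eta}$. The weight $w=1+|g|^2/H$ is admissible, and the algorithm returns the same answer for it as for $w=1$.

Jensen's inequality, invariance of $\mu$, and $\ln(1+v)\ge v/2$ on $[0,1]$ give
$$\int L^t1\,d\mu\ge\exp\Big(t\int\ln w\,d\mu\Big)\ge e^{t/(2H)}.$$
The series $\sum_t\zeta^{-t-1}\int L^t1\,d\mu$ converges for $|\zeta|>\Lambda(w)$, so $\Lambda(w)\ge1+1/(2H)$. One of the two answers is wrong by at least $1/(4H)$. ∎

Finally, Theorem 1 with exact matrix elements holds for analytic Anosov diffeomorphisms of any closed analytic manifold $\mathcal S$ of dimension $d$, since (F1)–(F3) hold there. Embed $\mathcal S$ analytically in some $\mathbb T^{d'}$, and let $\Pi$ be the nearest-point projection on a thin tube around it. In (1), use $f\circ\Pi$, $w\circ\Pi$ and the Fourier modes of $\mathbb T^{d'}$, and integrate over the tube only. Three observations are needed.

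- The derivative of $f\circ\Pi$ annihilates the normal directions. Counting them as stable leaves the series in Lemma 2 convergent.
- For the same reason, the determinants in $\tau_t$ are unchanged.
- A $\delta$-pseudo-orbit in the tube lies within $C\delta$ of $\mathcal S$ and projects to a $C\delta$-pseudo-orbit of $f$. So (F3) applies to it.

The proofs of Lemma 2 and Proposition 1 then go through with $d'$ in place of $d$. For $\epsilon=0$, the proof of Theorem 1 uses only (7), (F1) and (F2), and it is unchanged.

## 6. Conclusions

Filtering the Fourier correlations makes the traces of one finite matrix agree with the periodic orbit sums up to an exponentially small error. For every analytic Anosov map of a torus, this yields the resonances at a cost polynomial in the number of digits. It also yields a prescribed number of time steps, control of all spurious roots, and nearly linear sensitivity to noise. The class covered includes maps such as (4), for which no trace-class weighted Fourier space exists.

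The results are asymptotic. We have not evaluated their constants, which depend on the map and the weight and may be poor near a loss of hyperbolicity. The lower bound in Proposition 2 is a worst-case statement over weights. Systems with regular islands, also examined in [1], lie outside these proofs.
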